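\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Accessibility of $C^1$ derived-from-Anosov systems]
{Accessibility of $C^1$ derived-from-Anosov systems on tori and nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fs}{\mathcal{F}^s}
\newcommand{\Fu}{\mathcal{F}^u}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}

\begin{document}

\begin{abstract}
We prove that a $C^1$ partially hyperbolic diffeomorphism in an Anosov
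homotopy class of the 3-torus is accessible or Anosov. For systems with
one-dimensional center and uniformly proper strong foliations, we determine
exactly which Anosov homotopy classes on tori and nilmanifolds of any
dimension satisfy this dichotomy. The only obstruction is a center eigenvalue
of Pisot type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $C^1$ diffeomorphism $f$ of a closed manifold $M$ is \emph{partially
hyperbolic} if there are nonzero continuous $Df$-invariant bundles with
$TM=E^s\oplus E^c\oplus E^u$ such that, in a suitable Riemannian metric,
\[
\|Df v^s\|<\min\{1,\|Df v^c\|\}\le\max\{1,\|Df v^c\|\}<\|Df v^u\|
\]
for unit vectors $v^*\in E^*$ based at the same point. \emph{Throughout the
paper $E^c$ is one-dimensional.} We write $s=\dim E^s$, $u=\dim E^u$ and
$d=\dim M$. The bundles $E^s$ and $E^u$ are tangent to the \emph{strong
foliations} $\Fs$ and $\Fu$. Two points are in the same \emph{accessibility
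class} if they are joined by finitely many arcs inside strong leaves, and $f$
is \emph{accessible} if there is only one class.

We call $f$ \emph{derived-from-Anosov}, or \emph{DA}, if it is homotopic to a
hyperbolic automorphism $A$ of a torus or, more generally, of a compact
nilmanifold. Ma\~n\'e's robustly transitive example \cite{Mane} is of this
kind. A toral automorphism is never accessible, and it is natural to ask how
much a non-accessible DA-diffeomorphism can differ from its linear part.

On $\T^3$, Hammerlindl and Ures \cite{HU} showed that a conservative $C^2$
DA-diffeomorphism which is not ergodic is topologically conjugate to $A$. Gan
and Shi \cite{GS} proved ergodicity, by showing that integrability of
$E^s\oplus E^u$ forces the center exponents to equal that of $A$. Hammerlindl
and Shi \cite{HS} then removed the invariant volume: every $C^{1+\alpha}$
DA-diffeomorphism of $\T^3$ is accessible or Anosov. In the $C^1$ category,
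Crovisier and Potrie \cite{CP} have recently shown that both strong foliations
are minimal for an open and dense set of DA-diffeomorphisms of $\T^3$.

In higher dimension, the closest work is that of Gogolev and Shi \cite{GoS}.
They start from an absolutely partially hyperbolic \emph{Anosov}
diffeomorphism of $\T^d$ with integrable $E^s\oplus E^u$. They show that $A$
has a matching splitting and, if $f$ is $C^2$ and $A$ is irreducible, that the
center exponents are rigid. Under a bunching condition they also allow centers
of higher dimension, which we do not consider.

Our first result removes the smoothness assumption from the theorem of
\cite{HS}.

\begin{thm}\label{thm:three}
Let $f:\T^3\to\T^3$ be a $C^1$ partially hyperbolic DA-diffeomorphism. If $f$
is not accessible, then it is Anosov, $E^s\oplus E^u$ is integrable, and every
point has the same center Lyapunov exponent as the linear part.
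\end{thm}

This is a special case of a theorem valid in all dimensions. Say that a strong
foliation is \emph{proper} if for each $R$ there is $R'$ such that, on the
universal cover, two points of a leaf at distance at most $R$ are at distance
at most $R'$ inside the leaf. Both strong foliations of a DA-diffeomorphism
$f$ are proper in each of the following cases:
\begin{itemize}
\item $M=\T^3$, where the leaves are even quasi-isometrically embedded
(\cite{BBI} and \cite[Theorem 3.5]{HP});
\item $M=\T^d$ and $f$ is joined to $A$ by a path of partially hyperbolic
diffeomorphisms \cite[\S\S3--6]{FPS};
\item $f$ is Anosov, by \cite{Franks,Manning} and Lemma \ref{lem:proper} below.
\end{itemize}

List the eigenvalues of $A$ on the Lie algebra, with multiplicity, so that
$|\lam_1|\le\dots\le|\lam_d|$, and call $\lam_{s+1}$ the \emph{center
eigenvalue}. A real eigenvalue $\lam$ is \emph{of Pisot type} if no other
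Galois conjugate of $\lam$ lies on the same side of the unit circle.
Equivalently, $|\lam|$ or $|\lam|^{-1}$ is a Pisot number.

\begin{thm}\label{thm:main}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a compact nilmanifold
$M$, with one-dimensional center and proper strong foliations, and homotopic to
a hyperbolic automorphism $A$. Suppose that $f$ is not accessible.
\begin{enumerate}
\item The center eigenvalue is an eigenvalue of $A$ on $H^1(M;\R)$, and
\[
|\lam_s|<\min\{1,|\lam_{s+1}|\}\le\max\{1,|\lam_{s+1}|\}<|\lam_{s+2}|.
\]
In particular, $\lam_{s+1}$ is real and simple.
\item If $\lam_{s+1}$ is not of Pisot type, then $f$ is Anosov,
$E^s\oplus E^u$ is tangent to a foliation, and
\[
\tfrac1n\log\|Df^n|_{E^c(x)}\|\longrightarrow\log|\lam_{s+1}|
\qquad\text{uniformly in }x\in M.
\]
\end{enumerate}
\end{thm}

The arithmetic condition is sharp in every homotopy class.

\begin{thm}\label{thm:sharp}
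Suppose that a hyperbolic automorphism $A$ of a compact nilmanifold and an
integer $1\le s\le d-2$ satisfy item (1) above, and that $\lam_{s+1}$ is of
Pisot type. Then $A$ is homotopic to a $C^\infty$ partially hyperbolic
diffeomorphism with $\dim E^s=s$, one-dimensional center and proper strong
foliations which is not accessible, not transitive and not Anosov.
\end{thm}

If $M=\T^d$ and the characteristic polynomial of $A$ is irreducible, then item
(1) shows that $\lam_s$ or $\lam_{s+2}$ is a conjugate of $\lam_{s+1}$ on the
same side of the unit circle. Hence the Pisot case does not occur. Every
hyperbolic automorphism of $\T^3$ is irreducible, so Theorem \ref{thm:three}
follows, as does the next statement.

\begin{cor}\label{cor:irred}
Let $A$ be an irreducible hyperbolic automorphism of $\T^d$, and let $f$ be
joined to $A$ by a path of $C^1$ partially hyperbolic diffeomorphisms with
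one-dimensional center. Then $f$ is accessible or Anosov.
\end{cor}

An accessible system without wandering points is transitive \cite{Brin}, and a
conservative accessible $C^2$ system with one-dimensional center is ergodic
\cite{RHRHU,BW}. Anosov diffeomorphisms of nilmanifolds are transitive, and
they are ergodic when conservative and $C^2$. This gives a second corollary.

\begin{cor}
Let $f$ be a DA-diffeomorphism with one-dimensional center and proper strong
foliations, whose center eigenvalue is not of Pisot type. If every point is
non-wandering, then $f$ is transitive. If $f$ is $C^2$ and volume preserving,
then it is ergodic.
\end{cor}

Properness is automatic on $\T^3$, but we have not been able to remove it in
higher dimension.

\begin{question}
Does Theorem \ref{thm:main} hold without the assumption of properness?
\end{question}

As in \cite{HU,HS}, we begin by showing that the Franks semiconjugacy
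straightens the non-open accessibility classes. As in \cite{GS,HS}, we then
compare lengths of center arcs along stable leaves. Those proofs rely on
dynamical coherence and on $C^1$ holonomies, and \cite{HS} also uses Pesin
theory. These tools are not available here. We straighten the classes by means
of a transverse invariant measure, given by a theorem of Plante \cite{Plante}.
We replace smoothness of holonomies by a H\"older estimate with exponent close
to one, in the spirit of Palis and Viana \cite{PV}. The main new step is
Proposition \ref{prop:scaling}. Instead of comparing periodic orbits, it
averages the logarithm of a center length over a stable disk. This single
estimate gives both the injectivity of the semiconjugacy and the uniform
contraction of the center.

\medskip
\noindent{\bf Organization of the paper:}
Section \ref{sec:cover} straightens the lamination on the universal cover.
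Section \ref{sec:semi} studies the fibers of the semiconjugacy and the
equidistribution of stable leaves. Theorem \ref{thm:main} is proved in Section
\ref{sec:rigid}, and Theorem \ref{thm:sharp} in Section \ref{sec:examples}.

\section{Height functions on the universal cover}\label{sec:cover}

Write $M=\Delta\backslash G$, where $G$ is a simply connected nilpotent Lie
group and $\Delta$ is a lattice. The reader may keep in mind the case $G=\R^d$,
$\Delta=\Z^d$. We use the letter $A$ for the automorphisms of $M$, of $G$ and
of the Lie algebra $\fg$. Let $\fg^-$ and $\fg^+$ be the contracted and
expanded subalgebras, and $G^\pm=\exp\fg^\pm$. We give $G$ the lift of a metric
adapted to $f$; it is bi-Lipschitz equivalent to a left-invariant metric.
Lifted foliations keep their names, and $d_s$, $d_u$ denote distances inside
strong leaves. We use the following known facts.

\begin{enumerate}
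\item[(F1)] Each coset $xG^+$ meets each coset $yG^-$ in exactly one point,
which depends continuously on $x$ and $y$. Thus $x\in p(x)G^-$ defines a map
$p:G\to G^+$ which commutes with $A$ and is a homeomorphism on each coset of
$G^+$. Balls in $G$ have polynomial volume growth.

\item[(F2)] Each homomorphism $\Delta\to\R$ extends uniquely to a continuous
homomorphism $G\to\R$. This identifies $H^1(M;\R)$ with
$\operatorname{Hom}(G,\R)$, on which $A$ acts by $\xi\mapsto\xi\circ A$. We
call $\xi$ \emph{integral} if $\xi(\Delta)\subset\Z$.

\item[(F3)] If no nonzero integral homomorphism vanishes on a connected Lie
subgroup $S\subset G$, then the right action of $S$ on $M$ is minimal and Haar
measure is its only invariant probability. For one-parameter subgroups see
\cite{AGH,Parry}. The general case follows by choosing a generic one-parameter
subgroup of $S$.

\item[(F4)] There is a lift $F$ of $f$ with $F(\gamma x)=A(\gamma)F(x)$ for
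$\gamma\in\Delta$, and a continuous surjection $H:G\to G$ with
$H\circ F=A\circ H$ and $H(\gamma x)=\gamma H(x)$ \cite{Franks}. In particular
$H$ is at a finite distance from the identity. It descends to a map
$h:M\to M$.

\item[(F5)] The non-open accessibility classes of $f$ are the leaves of a
compact invariant lamination of codimension one, with $C^1$ leaves tangent to
$E^s\oplus E^u$ \cite[Appendix A]{RHRHU}. It is non-empty if $f$ is not
accessible. We denote its lift to $G$ by $\Gamma$.

\item[(F6)] A compact lamination with a leaf of subexponential growth carries a
nonzero transverse invariant measure (\cite{Plante}; see
\cite[Chapter 12]{CC} for laminations). If such a measure has an atom, then the
lamination has a compact leaf.
\end{enumerate}

The first lemma is a variant of the results of \cite[\S3]{FPS}.

\begin{lemma}\label{lem:proper}
For any DA-diffeomorphism, $H(\Fu(x))\subset H(x)G^+$ and
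$H(\Fs(x))\subset H(x)G^-$. A strong foliation is proper if and only if $H$ is
injective on each of its leaves.
\end{lemma}

\begin{proof}
We treat $\Fu$. If $y\in\Fu(x)$, then $A^{-n}H(x)$ and $A^{-n}H(y)$ are
asymptotic, since $H$ is uniformly continuous. So $H(y)\in H(x)G^+$.

Suppose that $\Fu$ is proper and $H(x)=H(y)$. Then $\dist(F^nx,F^ny)$ is
bounded in $n$, hence so is $d_u(F^nx,F^ny)$, and $x=y$.

Conversely, suppose that $H$ is injective on leaves. By compactness there is a
neighborhood $U$ of the identity in $G^+$ such that $H(x)^{-1}H(y)\notin U$
whenever $1\le d_u(x,y)\le\sup\|Df\|$. If $d_u(x,y)$ is large, then
$d_u(F^{-n}x,F^{-n}y)$ is in this range for some large $n$, and so
$H(x)^{-1}H(y)\notin A^n(U)$. Each compact subset of $G^+$ lies in $A^n(U)$ for
all large $n$. Hence $\dist(x,y)$ is large.
\end{proof}

From here to the end of Section \ref{sec:rigid}, $f$ satisfies the hypotheses
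of Theorem \ref{thm:main}. Then $H$ embeds each strong leaf properly in a coset
of $G^\pm$. By invariance of domain, $u\le\dim G^+$ and $s\le\dim G^-$.
Replacing $f$ by $f^{-1}$ if necessary, we assume that
\[
\dim G^+=u,\qquad \dim G^-=s+1 .
\]
It follows that $H:\Fu(x)\to H(x)G^+$ is a homeomorphism for every $x$.

Passing to a double cover and to $f^2$, we also assume that $E^c$ has an
$f$-invariant orientation. Nothing is lost in doing so. Item (1) for $f^2$
implies item (1) for $f$. It also shows that no other conjugate of $\lam_{s+1}$
has the same modulus, so $\lam_{s+1}^2$ is of Pisot type only if $\lam_{s+1}$
is. Finally, the conclusions of item (2) pass from $f^2$ to $f$.

\begin{prop}\label{prop:leaf}
Let $L$ be a leaf of $\Gamma$. Then $H|_L$ is injective. For each $R$ there is
$R'$ such that points of $L$ at distance at most $R$ in $G$ are at distance at
most $R'$ in $L$.
\end{prop}

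\begin{proof}
The map $P=p\circ H$ is constant on stable leaves and sends each unstable leaf
homeomorphically onto $G^+$. Fix $x\in L$. For $y\in L$, let $q(y)$ be the
unique point of $\Fu(y)$ at which $P$ equals $P(x)$. The strong foliations are
transverse and of complementary dimension in $L$. So if $y'$ is close to $y$ in
$L$, then $\Fu(y')$ meets $\Fs(q(y))$, and the point of intersection must be
$q(y')$. Thus the leaf $\Fs(q(y))$ is locally constant in $y$. As $L$ is
connected and $q(x)=x$, we get
\[
q(y)\in\Fs(x)\cap\Fu(y)\qquad\text{for all }y\in L.
\]
The image $H(q(y))$ is the point of intersection of $H(x)G^-$ and $H(y)G^+$.
If $H(x)=H(y)$, then $x=q(y)=y$ by Lemma \ref{lem:proper}. If
$\dist(x,y)\le R$, then $q(y)$ is at a bounded distance from $x$ and $y$, and
properness bounds $d_s(x,q(y))+d_u(q(y),y)$.
\end{proof}

\begin{cor}\label{cor:growth}
The leaves of $\Gamma$ have polynomial growth, and none of them projects to a
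compact leaf in $M$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:leaf}, a leaf $L$ meets each unit ball of $G$ in a set
of uniformly bounded leafwise volume. So polynomial growth follows from (F1).

The integral homomorphisms vanishing on $G^+$ span a rational invariant
subspace. On it $A$ has determinant $\pm1$ and only contracting eigenvalues, so
the subspace is zero. By (F3), the orbits of $G^+$ are dense in $M$. If the
projection of $L$ were compact, its image under $h$ would be closed and would
contain such an orbit. Then $G=\bigcup_{\gamma\in\Delta}\gamma H(L)$ would be a
countable union of embedded compact $(d-1)$-disks, contradicting Baire's
theorem.
\end{proof}

A \emph{center curve} is a unit speed curve tangent to $E^c$ and positively
oriented. By Peano's theorem there is a center curve $c:\R\to G$ through each
point; we do not need uniqueness. Concatenations and uniform limits of center
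curves are center curves.

At a small uniform scale, the plaques of $\Gamma$ are disjoint, almost flat
graphs, and center curves cross them transversally in the same direction. Hence
there are $0<\rho_0<1$ and $C_0\ge1$ with the following property. If
$y\in\Gamma$ and $\dist(c(0),y)\le\rho_0$ for a center curve $c:\R\to G$, then
$c(a)$ lies in the plaque of $y$ for some $|a|\le C_0\dist(c(0),y)$.

Call a continuous function $\phi:G\to\R$ a \emph{height function} if
\begin{itemize}
\item it is constant on each leaf of $\Gamma$ and on each component of
$G\setminus\Gamma$;
\item it is nondecreasing along center curves; and
\item $\phi(\gamma x)=\phi(x)+\ell(\gamma)$ for all $\gamma\in\Delta$, where
$\ell\in\operatorname{Hom}(G,\R)$.
\end{itemize}
We call $\ell$ the \emph{slope} of $\phi$. The difference $\phi-\ell$ is
bounded, and $\phi$ is constant on every strong leaf. A value $t$ is
\emph{regular} if $\phi^{-1}(t)$ has empty interior. All but countably many
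values are regular.

\begin{lemma}\label{lem:box}
Let $c:\R\to G$ be a center curve and suppose $\dist(c(0),y)\le\rho_0$. There
is $|a|\le C_0\dist(c(0),y)$ such that $\phi(c(a))=\phi(y)$ for every height
function $\phi$.
\end{lemma}

\begin{proof}
If a shortest segment from $y$ to $c(0)$ misses $\Gamma$, take $a=0$. Otherwise
let $y'$ be its first point in $\Gamma$. Then $\phi(y')=\phi(y)$, and we choose
$c(a)$ in the plaque of $y'$.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $t$ be a regular value of a height function $\phi$ and $x\in\phi^{-1}(t)$.
Then $x\in\Gamma$, and near $x$ the set $\phi^{-1}(t)$ coincides with the
plaque of $x$. Locally, $\phi>t$ on the positive side of this plaque and
$\phi<t$ on the negative side.
\end{lemma}

\begin{proof}
Since $\phi$ is locally constant outside $\Gamma$, we have
$\phi^{-1}(t)\subset\Gamma$. Suppose that a second plaque at level $t$ passes
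close to $x$. Every point near $x$ between the two plaques lies on a center arc
from one to the other. Then $\phi=t$ on an open set, a contradiction. The last
assertion follows from monotonicity.
\end{proof}

\begin{lemma}\label{lem:slopes}
A height function of slope zero is constant. The slopes of any two height
functions are linearly dependent.
\end{lemma}

\begin{proof}
A nonconstant height function of slope zero descends to $M$ and takes a regular
value. By Lemma \ref{lem:regular}, that level set is a compact hypersurface
made of leaves. This contradicts Corollary \ref{cor:growth}.

Suppose that $\phi_1,\phi_2$ have independent slopes $\ell_1,\ell_2$. Choose
$X_j\in\fg$ with $\ell_i(\exp X_j)=\delta_{ij}$. The map
$(a_1,a_2)\mapsto(\phi_1,\phi_2)(\exp(a_1X_1+a_2X_2))$ is at a finite distance
from the identity of $\R^2$, so it is surjective. On the other hand, by Lemma
\ref{lem:box} the image of $(\phi_1,\phi_2)$ is covered by countably many
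curves along which both coordinates are nondecreasing. Such curves have zero
area, a contradiction.
\end{proof}

\begin{prop}\label{prop:height}
There are a nonzero $\ell\in\operatorname{Hom}(G,\R)$ and $0<\lam<1$ such that
$\ell\circ A=\lam\ell$ and $\Phi=\ell\circ H$ is a height function. In
particular, $\Phi\circ F=\lam\Phi$.
\end{prop}

\begin{proof}
By (F6) and Corollary \ref{cor:growth}, the lamination in $M$ has a nonzero
transverse invariant measure without atoms. In a small box of $G$, assign to a
point the measure of the set of plaques below it. These local functions are
continuous, and on overlaps they differ by locally constant functions. Since
$G$ is simply connected, they can be adjusted by constants to give a
nonconstant height function $\phi$. Its slope $\ell$ is nonzero by Lemma
\ref{lem:slopes}.

The function $\phi\circ F$ is a height function of slope $\ell\circ A$. So
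$\ell\circ A=\lam\ell$ for some real $\lam\ne0,\pm1$. If $\lam<0$, then
$\phi\circ F+|\lam|\phi$ is a height function of slope zero. It is not
constant, because by Lemma \ref{lem:box} $\phi$ increases strictly across some
center arc. This contradicts Lemma \ref{lem:slopes}, so $\lam>0$.

The function $\phi-\Phi$ is bounded, and
\[
\lam^{n}\phi\circ F^{-n}-\Phi=\lam^{n}(\phi-\Phi)\circ F^{-n}
\qquad\text{for all }n\in\Z .
\]
Letting $\lam^n\to0$, we see that $\Phi$ is a uniform limit of height functions
of slope $\ell$, and so it is one itself. In particular $\ell$ is constant on
$H(\Fu(x))=H(x)G^+$. Since $\ell\neq0$ vanishes on $G^+$, we have $\lam<1$.
\end{proof}

\section{The semiconjugacy and the stable foliation}\label{sec:semi}

Fix $\ell$, $\lam$ and $\Phi$ as in Proposition \ref{prop:height}. From now on,
regular values are those of $\Phi$. Define
\[
N=\ker\ell,\qquad G^s=G^-\cap N,
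\]
and let $\fg^s$ be the Lie algebra of $G^s$. Then $\dim G^s=s$, and
multiplication $G^s\times G^+\to N$ is a homeomorphism. The map $H$ embeds each
stable leaf properly in a coset of $G^s$, and each leaf of $\Gamma$ properly in
a coset of $N$. By invariance of domain, both embeddings are onto.

For $x\in G$ and $g\in G^s$, let $x\cdot g$ be the unique point of $\Fs(x)$
with $H(x\cdot g)=H(x)g$. By properness, $d_s(x,x\cdot g)$ is bounded when $g$
stays in a compact set. Together with uniqueness and the continuity of $\Fs$,
this shows that $x\cdot g$ is continuous in $(x,g)$. We obtain a right action
of $G^s$ which descends to $M$ and satisfies
\[
F(x\cdot g)=F(x)\cdot A(g).
\]
In the same way, $G^+$ acts along the unstable leaves.

\begin{prop}\label{prop:fiber}
If $\ell(v)$ is a regular value, then $H^{-1}(v)$ is a single point.
\end{prop}

\begin{proof}
Orient $E^s$ and $E^u$ on $G$. The homeomorphisms $G^s\to\Fs(x)$,
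$g\mapsto x\cdot g$, depend continuously on $x$ in the connected space $G$. So
we can orient $G^s$ in such a way that all of them preserve orientation, and
likewise for $G^+$. Orient each leaf $L$ of $\Gamma$ by $E^s\oplus E^u$. For
$x\in L$, the homeomorphism
\[
G^s\times G^+\to L,\qquad (g,k)\mapsto (x\cdot g)\cdot k,
\]
then preserves orientation. Its composition with $H$ is $(g,k)\mapsto H(x)gk$.
Consequently, for a left-invariant orientation of the cosets of $N$, the degree
$\pm1$ of $H|_L$ is the same for all leaves $L$.

Let $t=\ell(v)$. By Lemma \ref{lem:regular}, $W=\{\Phi\le t\}$ is a manifold
with boundary $Z=\Phi^{-1}(t)$, and the positive center direction points out of
$W$ everywhere on $Z$. The components of $Z$ are leaves of $\Gamma$. Each of
them meets the compact set $H^{-1}(v)$ exactly once, so their number is
$j=\#H^{-1}(v)<\infty$.

The map $H$ is proper and has degree one, because it is properly homotopic to
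the identity. It sends $(W,Z)$ to the half-space $\{\ell\le t\}$ and its
boundary, and the interior of $W$ is the full preimage of $\{\ell<t\}$. Hence
the boundary map $H:Z\to\ell^{-1}(t)$ has degree $\pm1$. By the first paragraph
this degree is $\pm j$. Therefore $j=1$.
\end{proof}

The next lemma is the only place where the Pisot condition enters.

\begin{lemma}\label{lem:pisot}
If $\lam$ is not of Pisot type, then no nonzero integral homomorphism vanishes
on $G^s$.
\end{lemma}

\begin{proof}
Let $V$ be the real span of the integral homomorphisms vanishing on $G^s$, and
suppose $V\neq0$. The action of $A$ on $V$ is hyperbolic and is given by an
integer matrix of determinant $\pm1$. So its contracting subspace is nonzero.
An element of this subspace vanishes on $G^+$ and on $G^s$, hence on $N$, and
is a multiple of $\ell$. Thus $\lam$ is the only eigenvalue on $V$ inside the
unit circle. All conjugates of $\lam$ are eigenvalues on $V$, so $\lam$ is of
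Pisot type.
\end{proof}

Fix a compact neighborhood $D$ of the identity in $G^s$, and let $m$ be Haar
measure restricted to $D$ and normalized. For $y\in M$ and $k\ge0$, let
$\nu_{y,k}$ be the image of $m$ under $g\mapsto f^{-k}(y\cdot g)$.

\begin{prop}\label{prop:equi}
Suppose that $\lam$ is not of Pisot type. There is a probability measure $\mu$
on $M$ such that $h_*\mu$ is Haar measure and $\nu_{y_j,k_j}\to\mu$ weakly
whenever $k_j\to\infty$, for any points $y_j$.
\end{prop}

\begin{proof}
For $g_0\in G^s$ we have
$f^{-k}(y\cdot g)\cdot g_0=f^{-k}\big(y\cdot gA^k(g_0)\big)$. As $k\to\infty$,
the element $A^k(g_0)$ tends to the identity, so the right translate of $m$ by
$A^k(g_0)$ tends to $m$ in total variation. Hence every limit point $\mu$ of
the measures $\nu_{y_j,k_j}$ is invariant under $G^s$.

By Lemma \ref{lem:pisot} and (F3), $h_*\mu$ is Haar measure. By Proposition
\ref{prop:fiber}, almost every point of $M$ has a single preimage under $h$. So
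for every compact $B\subset M$, the measure $\mu(B)$ equals the Haar measure of
$h(B)$. This determines $\mu$.
\end{proof}

\section{Rigidity of the center exponent}\label{sec:rigid}

Let $\psi(x)=\log\|Df|_{E^c(x)}\|$ and $b=\max|\psi|$. By partial hyperbolicity
there is $\kappa>0$ such that
\begin{equation}\label{eq:dom}
\log\|Df|_{E^s(x)}\|\le\min\{\psi(x),0\}-\kappa\qquad\text{for all }x.
\end{equation}
For $x\in G$ and $t>0$, consider the center curves which start at $x$ and along
which $\Phi$ increases by at least $t$. Define
\[
r(x,t)=\min\big\{1,\ \text{the infimum of the lengths of these curves}\big\}.
\]
By the Arzel\`a--Ascoli theorem, the infimum is attained when $r(x,t)<1$, and
$r$ is lower semicontinuous in $x$. The function $r$ is nondecreasing in $t$
and descends to $M$. Since $\Phi$ is uniformly continuous, $\inf_x r(x,t)>0$
for each $t$.

In the proofs below, $C$ denotes constants which may depend on $\ep$ and other
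fixed choices, but not on the points, on $t$ or on $n$.

\begin{lemma}\label{lem:r}
The function $r$ has the following properties.
\begin{enumerate}
\item $|\log r(Fx,\lam t)-\log r(x,t)|\le b$ for all $x$ and $t$.
\item For each $\ep>0$ and all sufficiently small $\rho>0$, if $r(x,t)\le\rho$
then
\[
|\log r(Fx,\lam t)-\log r(x,t)-\psi(x)|\le\ep .
\]
\item There is $C_1\ge1$ such that
$r(x',t)\le C_1\big(r(x,t)+\dist(x,x')\big)$ whenever $\Phi(x)=\Phi(x')$.
\item There are $C_2$ and points $y_n$ with $r(y_n,\lam^n)\le C_2\lam^n$ for
all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to reparametrization, $F$ is a bijection from the curves competing for
$(x,t)$ to those competing for $(Fx,\lam t)$. It multiplies arc length by
$e^\psi$, which gives (1). If $r(x,t)\le\rho$ is small, then a minimizer for
$(x,t)$ and the preimage of a minimizer for $(Fx,\lam t)$ both stay within
$e^{2b}\rho$ of $x$. So (2) follows from the uniform continuity of $\psi$.

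For (3), take $C_1=\max\{C_0,1/\rho_0\}$. We may assume that
$r(x,t)+\dist(x,x')<\rho_0$. Apply Lemma \ref{lem:box} to a center curve
through $x'$ and to the endpoint of a minimizer for $(x,t)$. The resulting
parameter is positive because $\Phi$ is monotone.

For (4), fix a compact center arc along which $\Phi$ increases by some $a>0$.
It contains $\lfloor a\lam^{-n}\rfloor$ consecutive subarcs along each of which
$\Phi$ increases by $\lam^n$. Let $y_n$ be the initial point of the shortest.
\end{proof}

The next estimate takes the place of $C^1$ regularity of the stable holonomy.

\begin{prop}\label{prop:holonomy}
For all $\ep>0$ and $R>0$ there is $C$ such that, if $x'\in\Fs(x)$ and
$d_s(x,x')\le R$, then
\[
|\log r(x',t)-\log r(x,t)|\le\ep\,|\log r(x,t)|+C\qquad\text{for all }t>0.
\]
\end{prop}

\begin{proof}
Assume $x\ne x'$ and $\ep<\kappa/4$, and put
\[
r_j=r(F^jx,\lam^jt),\qquad r'_j=r(F^jx',\lam^jt),\qquad
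\delta_j=d_s(F^jx,F^jx').
\]
Choose $\rho$ as in Lemma \ref{lem:r}(2), so small that
$|\psi(z)-\psi(z')|\le\ep$ whenever $\dist(z,z')\le\rho$. Since
$\delta_j\le Re^{-\kappa j}$, there is $j_0$ depending only on $\ep$ and $R$
such that $2C_1\delta_j\le\rho$ for $j\ge j_0$. Let $k$ be the first index
$k\ge j_0$ with
\[
2C_1\delta_k\le\max\{r_k,r_k'\},
\]
where for now we allow $k=\infty$.

For $j_0\le j<k$, the numbers $r_j$, $r_j'$ and $\delta_j$ are at most $\rho$.
So Lemma \ref{lem:r}(2) and \eqref{eq:dom} give
\[
\Big|\log\frac{r_{j+1}}{r'_{j+1}}-\log\frac{r_j}{r'_j}\Big|\le3\ep,
\qquad
\log\frac{r_{j+1}}{\delta_{j+1}}\ge\log\frac{r_j}{\delta_j}+\frac\kappa2 .
\]
In this range $r_j/\delta_j<2C_1$, whereas
$r_{j_0}/\delta_{j_0}\ge e^{-bj_0}r_0/R$. The second inequality therefore shows
that $k\le 2|\log r_0|/\kappa+C$.

If $r_k\ge r_k'$, then Lemma \ref{lem:r}(3) gives
$r_k\le C_1r_k'+r_k/2$, and so $r_k\le2C_1r_k'$. The other case is symmetric.
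Using Lemma \ref{lem:r}(1) for the first $j_0$ steps, we obtain
\[
\Big|\log\frac{r_0}{r_0'}\Big|\le 2bj_0+3\ep k+\log(2C_1)
\le\frac{6\ep}{\kappa}|\log r_0|+C .
\]
Since $\ep$ is arbitrary, this proves the proposition.
\end{proof}

We first use this estimate to locate $\lam$ in the spectrum of $A$.

\begin{prop}\label{prop:weakest}
Every eigenvalue of $A$ on $\fg^s$ has modulus less than $\lam$.
\end{prop}

\begin{proof}
Let $\beta<1$ be the modulus of such an eigenvalue. Choose a nonzero
$v\in\fg^s$ with $|A^{-n}v|\le C\beta^{-n}$ for $n\ge0$, and put $g=\exp v$. By
compactness there is $0<\delta<1$ with $d_s(y,y\cdot g)\ge\delta$ for all $y$.
Also, $d_s(y,y\cdot\exp w)$ is uniformly bounded for $|w|\le1$. Dividing
$A^{-n}v$ into equal parts of norm at most one, we get
\begin{equation}\label{eq:upper}
d_s\big(F^{-n}y,F^{-n}(y\cdot g)\big)\le C\beta^{-n}
\qquad\text{for all }y\text{ and }n\geq0.
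\end{equation}

Fix $0<\ep<1$ with $\ep(1+|\log\lam|)<\kappa/2$. Take $\rho<\inf_z r(z,1)$ as
in Lemma \ref{lem:r}(2), and $y_n$ as in Lemma \ref{lem:r}(4). Let
$x\in\Fs(y_n)$ satisfy $d_s(x,y_n)\le1$, and put
$a_j=r(F^{-j}x,\lam^{n-j})$. By Proposition \ref{prop:holonomy},
\[
\log a_0\le(1-\ep)n\log\lam+C .
\]
Let $k\ge0$ be the first index with $a_k>e^{-b}\rho$. Then $k\le n$ by the
choice of $\rho$, and $a_j\le\rho$ for $1\le j\le k$. Lemma \ref{lem:r}(2)
gives
\[
\sum_{j=1}^k\psi(F^{-j}x)\le\log a_0-\log a_k+\ep k
\le n(\log\lam+\kappa/2)+C .
\]
In \eqref{eq:dom}, use the bound $\psi-\kappa$ for $j\le k$ and the bound
$-\kappa$ for $k<j\le n$. This yields
\[
\log\|DF^n|_{E^s(F^{-n}x)}\|\le n(\log\lam-\kappa/2)+C .
\]
Every path in $\Fs(y_n)$ from $y_n$ to $y_n\cdot g$ begins with an arc of
length $\delta$ made of such points $x$. Its image under $F^{-n}$ therefore has
length at least $C^{-1}\lam^{-n}e^{\kappa n/2}$. Comparing with
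\eqref{eq:upper} as $n\to\infty$, we find $\beta\le\lam e^{-\kappa/2}$.
\end{proof}

The eigenvalues of $A$ on $\fg^-$ are $\lam$ and the $s$ eigenvalues on
$\fg^s$. Thus $\lam=\lam_{s+1}$, and item (1) of Theorem \ref{thm:main} is
proved. For the rest of the section, assume that $\lam$ is not of Pisot type.
Let $\mu$ be the measure of Proposition \ref{prop:equi} and set
$\chi=\int\psi\,d\mu$.

\begin{prop}\label{prop:scaling}
As $n\to\infty$, $\frac1n\log r(y,\lam^n)\to\chi$ uniformly in $y\in M$.
\end{prop}

\begin{proof}
We begin with an averaged version.

\begin{claim}
As $n\to\infty$, $\frac1n\int\log r(y\cdot g,\lam^n)\,dm(g)\to\chi$ uniformly
in $y$.
\end{claim}

\begin{proof}[Proof of the claim]
Fix $\ep>0$ and take $\rho<1$ as in Lemma \ref{lem:r}(2). For $t\ge0$, let
$Q(t)\subset M$ be the set of initial points of center curves of length $\rho$
along which $\Phi$ increases by at most $t$. (The increase is measured on any
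lift.) If $r(x,t)>\rho$, then $x\in Q(t)$. By the Arzel\`a--Ascoli theorem, the
sets $Q(t)$ are closed and decrease to $Q(0)$ as $t\to0$.

By Lemma \ref{lem:regular}, every lift of a point of $Q(0)$ lies on one of the
countably many non-regular levels. So $h(Q(0))$ has Haar measure zero, and
$\mu(Q(0))=0$. Choose $j_0$ with $\mu(Q(\lam^{j_0}))<\ep$. Since this set is
closed, Proposition \ref{prop:equi} provides $k_0$ such that
\[
\nu_{y,k}\big(Q(\lam^{j_0})\big)<\ep,\qquad
\Big|\int\psi\,d\nu_{y,k}-\chi\Big|<\ep
\qquad\text{for all }y\text{ and all }k\ge k_0 .
\]
For any $x\in M$, items (1) and (2) of Lemma \ref{lem:r} give
\[
\log r(x,\lam^n)=\log r(f^{-n}x,1)+\sum_{k=1}^n\big(\psi(f^{-k}x)+e_k\big),
\]
where $|e_k|\le 2b$ always, and $|e_k|\le\ep$ unless
$f^{-k}x\in Q(\lam^{n-k})$. Put $x=y\cdot g$ and integrate with respect to $m$.
For $k_0\le k\le n-j_0$ we have $Q(\lam^{n-k})\subset Q(\lam^{j_0})$, so the
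integral of the $k$th term is within $(2+2b)\ep$ of $\chi$. The at most
$k_0+j_0$ other terms are bounded, and so is $\log r(\cdot,1)$. Hence
\[
\Big|\int\log r(y\cdot g,\lam^n)\,dm(g)-n\chi\Big|\le(2+2b)\ep n+C. \qedhere
\]
\end{proof}

By Lemma \ref{lem:r}(1), $|\log r(y,\lam^n)|\le bn+C$. The distances
$d_s(y,y\cdot g)$ are bounded for $g\in D$. So Proposition \ref{prop:holonomy}
gives, for every $\ep>0$,
\[
|\log r(y\cdot g,\lam^n)-\log r(y,\lam^n)|\le\ep bn+C
\qquad\text{for all }y\in M,\ g\in D .
\]
Together with the claim, this proves the proposition.
\end{proof}

We can now prove item (2) of Theorem \ref{thm:main}.

\begin{prop}\label{prop:final}
The map $h$ is a homeomorphism, $\Gamma=G$, and
$\frac1n\log\|Df^n|_{E^c}\|$ converges uniformly to $\log\lam$. In particular,
$f$ is Anosov.
\end{prop}

\begin{proof}
Applying Proposition \ref{prop:scaling} to the points $y_n$ of Lemma
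\ref{lem:r}(4) gives $\chi\le\log\lam<0$. (This is an analogue of an inequality
of Ures \cite{Ures}.) Therefore $r(\cdot,t)\to0$ uniformly as $t\to0$. At an
interior point $x$ of a level set of $\Phi$, the number $r(x,t)$ would be
bounded below independently of $t$. So every value is regular. By Lemma
\ref{lem:regular}, $\Gamma=G$, and thus $E^s\oplus E^u$ is tangent to a
foliation. By Proposition \ref{prop:fiber}, $h$ is a homeomorphism.

Let $0<\ep<|\chi|$ and let $n$ be large. From every point there starts a center
curve of length at most $e^{n(\chi+\ep)}$ along which $\Phi$ increases by at
least $\lam^n$. Concatenating $\lceil\lam^{-n}\rceil$ of them, we find
\[
0<\inf_x r(x,1)\le\lceil\lam^{-n}\rceil\,e^{n(\chi+\ep)} .
\]
Hence $\chi\ge\log\lam$, and so $\chi=\log\lam$.

Finally, $r(f^kx,\lam^k)\to0$ uniformly in $x$. Summing the estimate of Lemma
\ref{lem:r}(2) along the orbit of $x$ gives
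\[
\log\|Df^n|_{E^c(x)}\|=\log r(f^nx,\lam^n)-\log r(x,1)+o(n)=n\log\lam+o(n)
\]
uniformly in $x$. Thus $E^s\oplus E^c$ is uniformly contracted.
\end{proof}

\section{Examples with a Pisot center eigenvalue}\label{sec:examples}

We prove Theorem \ref{thm:sharp} by lifting Smale's DA construction
\cite{Smale} from a toral factor. Inverting if necessary, assume that
$\lam=\lam_{s+1}$ satisfies $|\lam|<1$. Write $\fg^-=\fg^s\oplus\R X$, where
$AX=\lam X$ and $\fg^s$ is the invariant subspace corresponding to
$\lam_1,\dots,\lam_s$. By hypothesis there is a nonzero
$\ell\in\operatorname{Hom}(G,\R)$ with $\ell\circ A=\lam\ell$. Its derivative
has kernel $\fg^s\oplus\fg^+$, so $\fg^s$ is an ideal of $\fg^-$. We put
$G^s=\exp\fg^s$ and normalize $\ell(\exp X)=1$.

Let $q$ be the minimal polynomial of $\lam$. The kernel of $q(A)$ on
$H^1(M;\R)$ is a rational invariant subspace containing $\ell$. An integral
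basis of it defines a surjective homomorphism $\pi:G\to\R^k$. We use the same
letter for its derivative and for the induced map $M\to\T^k$. Then
$\pi\circ A=B\circ\pi$ for some $B\in GL(k,\Z)$, and $\pi X\ne0$. The
eigenvalues of $B$ are roots of $q$, and $\lam$ is a simple one. Since $\lam$
is of Pisot type, all the others lie outside the unit circle. In particular
$\pi(\fg^s)=0$.

Choose $a_\pm$ with $|\lam_s|<a_-<|\lam|$ and $1<a_+<|\lam_{s+2}|$. Choose
norms for which $\|A|_{\fg^s}\|<a_-$ and $A$ expands $\fg/\fg^-$ by a factor
greater than $a_+$. Let $\partial$ denote differentiation along $\pi X$ on
$\T^k$. There are smooth functions $\tau:\T^k\to\R$, with $\sup|\tau|$
arbitrarily small, such that
\[
\tau(0)=0,\qquad a_-\le|\lam|(1+\partial\tau)\le a_+,\qquad
|\lam|(1+\partial\tau(0))=a_+ .
\]
Indeed, use linear coordinates $(t,w)$ near $0$ with $\partial=\partial_t$, and
take $\tau=\eta\,\zeta(t/\eta)\,\omega(w)$ for small $\eta>0$. Here
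$0\le\omega\le1$ is a bump function with $\omega(0)=1$, and $\zeta$ is a
compactly supported function satisfying the three conditions in one variable.
Define
\[
F(x)=A\big(x\exp(\tau(\pi x)X)\big).
\]
In the left-invariant frame, the derivative of $F$ is
\[
DF(w)=A\big(\operatorname{Ad}_{\exp(-\tau X)}w+d\tau(\pi w)\,X\big).
\]
This is invertible, and $A^{-1}\circ F$ restricts to an increasing bijection of
each orbit of $X$. So $F$ descends to a diffeomorphism $f$ of $M$ which is
homotopic to $A$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The left-invariant bundles $E^s=\fg^s$ and $E^c=\R X$ are invariant under $DF$,
and $DF(X)=\lam(1+\partial\tau)X$. On $\fg^s$ and on $\fg/\fg^-$, the
derivative acts as $A\operatorname{Ad}_{\exp(-\tau X)}$, which is close to $A$
when $\sup|\tau|$ is small. Hence
\[
\|DF|_{E^s}\|<a_-\le\|DF|_{E^c}\|\le a_+,
\]
while $DF$ expands the quotient by $E^s\oplus E^c$ by a factor greater than
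$a_+$. The graph transform is then a contraction and gives an invariant
complement $E^u$. So $f$ is partially hyperbolic, and the stable leaves of $F$
are the cosets of $G^s$.

The map $f$ covers the diffeomorphism $\bar f(z)=B(z+\tau(z)\pi X)$ of $\T^k$,
which has a source at $0$. Therefore $f$ is not transitive, and by
\cite{Manning} it is not Anosov.

Let $\theta=-\sum_{n\ge1}\lam^n\,\tau\circ\bar f^{-n}$. Then
$\theta\circ\bar f=\lam(\theta-\tau)$, so the semiconjugacy is
\[
H(x)=x\exp(\theta(\pi x)X).
\]
The function $\ell\circ H=\ell+\theta\circ\pi$ is constant on stable leaves. It
is constant on unstable leaves by Lemma \ref{lem:proper}. If $f$ were
accessible, this function would take only countably many values. Since it is
onto $\R$, $f$ is not accessible.

It remains to check properness, for which we use Lemma \ref{lem:proper}. On a
stable leaf, $H$ is a right translation and hence is injective. Next, we have
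$p\circ H=p$ and $p\circ F=A\circ p$. As $E^u$ is transverse to the cosets of
$G^-$, the map $p$ is injective on unstable disks of some uniform radius. If
$y\in\Fu(x)$ and $H(x)=H(y)$, then $p(F^{-n}x)=p(F^{-n}y)$ for all $n$. Taking
$n$ large gives $x=y$.
\end{proof}

\end{document}
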